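\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}

\title{A Simple Hardness Proof for MaxMin Length Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2012, Fekete proved that it is NP-hard to triangulate a planar point set
so that the shortest edge is as long as possible. His proof starts from
{\sc Planar 3SAT} and fits variable and clause gadgets to a straight-line
drawing of the formula. We give a self-contained reduction from ordinary
{\sc 3SAT} that needs neither planarity nor graph drawing. It repeats one
gadget over a rectangular grid, and all coordinates are given by a formula.
Hardness of approximation within every polynomial factor follows as well.
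\end{abstract}

\section{Introduction}
Let $P$ be a set of $n$ points in the plane. An {\em edge} is a segment that
joins two points of $P$ and contains no third one. Two segments {\em cross}
if they meet in exactly one point, and this point is interior to both.
A {\em triangulation} of $P$ is a maximal set of pairwise non-crossing edges.

A point set usually has many triangulations, so it is natural to ask for a
best one. Edelsbrunner and Tan~\cite{et} showed how to minimize the longest
edge in quadratic time, and asked about maximizing the shortest edge.
Fekete~\cite{f} proved that this {\em MaxMin} problem is NP-hard, and even
NP-hard to approximate within a polynomial factor.

In this paper we give a simpler proof of both statements. The proof
in~\cite{f} rests on the hardness of {\sc Planar 3SAT}~\cite{l} and on
straight-line grid drawings of planar graphs, such as those of~\cite{fpp}.
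It surrounds each variable with a cycle of segments adapted to the drawing,
adds shifted clause segments, and then applies a perturbation that is left
implicit. Ours uses only the NP-hardness of {\sc 3SAT}~\cite{k}. Its layout
is the table of variables against clauses, and its only gadget is a bundle of
at most six segments through a common point. A perturbation is still needed,
but it is a one-line substitution that is checked by a congruence.

\paragraph{Related Work.}
For convex polygons, Hu~\cite{h} solved the MaxMin problem in linear time.
The hardness result for point sets also appears, together with exact solution
methods, in a paper by Fekete et al.~\cite{fhhst}. We retain the central idea
of~\cite{f}: replacing a ``target'' point by two very close points forces a
good triangulation to use one of the ``stabbers'' through that target. The
passage to inapproximability is also taken from there.

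Our auxiliary problem is a constant-alphabet case of a problem of Marx and
Sidiropoulos~\cite{ms}; see also~\cite[Chapter~14]{c}. Encoding pairs of
numbers by small displacements of objects in a grid goes back to Marx's work
on disks and squares~\cite{m}. Kundu and Nandi~\cite{kn} recently reduced
{\sc Grid Tiling} to covering points by a bounded number of disjoint
segments. Their covers use twelve segments per cell and further segments
between cells; ours use one segment per cell and need no bound on the number.
The restriction of {\sc 3SAT} to purely positive and purely negative clauses
is due to Gold~\cite{g}. Avoiding collinear triples by means of a parabola
modulo an integer is an idea of Erd\H{o}s; see~\cite{r}.

\section{NP-Completeness}
\subsection{An Auxiliary Grid Problem}

The first step is to write a formula as a table.

\begin{problem}
{\sc Grid Tiling with $\le$} (GT)

{\bf Given:} A rectangular grid of cells, each with a nonempty list of
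labels $(a,b)\in\{0,1,2,3\}^2$.

{\bf Wanted:} A ``monotone'' labeling: one label from each list, such that
$a$ never decreases from left to right in a row, and $b$ never decreases from
bottom to top in a column.
\end{problem}

\begin{lemma}
\label{le:grid}
GT is NP-hard.
\end{lemma}

\begin{proof}
Take a {\sc 3SAT} formula. For each variable $x$, replace all occurrences of
$\overline{x}$ by a new variable $x'$, and add the clause
$\overline{x}\vee\overline{x'}$. This preserves satisfiability, and now every
clause is either {\em positive} (no literal is negated) or {\em negative}
(all are).

Use a row for each variable and a column for each clause, with the positive
clauses to the left of the negative ones. Number the literals of each clause
$C$ from bottom to top by $1,\dots,|C|$. In the cell of $x$ and $C$, read a
label $(a,b)\in\{0,1\}\times\{1,\dots,|C|\}$ as the statement
\begin{center}
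``$x$ has value $a$, and the $b$th literal of $C$ is true.''
\end{center}
List all these labels except a self-contradictory one, that is, one for which
the $b$th literal of $C$ is a literal of $x$ that is false for $x=a$.

A satisfying assignment, together with a true literal in each clause, gives a
labeling with $a$ constant in each row and $b$ constant in each column.

Conversely, given a monotone labeling, assign to each variable its value $a$
in the rightmost positive column. For a clause $C$, let $f(r)$ be the value
of $b$ in the cell of its $r$th literal. The map $f$ from $\{1,\dots,|C|\}$
to itself is nondecreasing, so it has a fixed point $r$, for instance the
least $r$ with $f(r)\le r$. The value $a$ in that cell therefore makes the
$r$th literal true. If $C$ is positive, then $a=1$ there and everywhere to
the right; if $C$ is negative, then $a=0$ there and everywhere to the left.
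In both cases our assignment satisfies $C$.
\end{proof}

\subsection{Hardness of MaxMin Length Triangulation}

Picture horizontal and vertical bars that alternate like the squares of a
checkerboard, each stopping just short of its neighbors; see
Figure~\ref{fig:grid}. If every bar is displaced by its label, then
collisions occur exactly when the labeling is not monotone. We want all
positions of a bar to pass through one point, so we produce the sideways part
of the displacement by a slight tilt.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \x/\y in {0/0,2/0,1/1,3/1,0/2,2/2}{
  \draw[thick] (\x-0.9,\y) -- (\x+0.9,\y);
  \fill (\x-0.5,\y) circle (1.9pt);}
\foreach \x/\y in {1/0,3/0,0/1,2/1,1/2,3/2}{
  \draw[thick] (\x,\y-0.9) -- (\x,\y+0.9);
  \fill (\x,\y-0.5) circle (1.9pt);}
\begin{scope}[shift={(6.8,1)}]
  \fill[black!10] (-1.8,-0.5) rectangle (0.8,0.5);
  \draw[thick] (-0.08,-1.2) -- (0.08,1.2) node[above] {$(a,b)$};
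  \draw[thick] (-1.8,0.12) -- (-0.3,0.2);
  \node at (-1.1,-0.2) {$(a',b')$};
  \node at (-0.5,-1.65) {$a'\le a$};
\end{scope}
\begin{scope}[shift={(10.2,1)}]
  \fill[black!10] (-1.8,-0.5) rectangle (0.8,0.5);
  \draw[thick] (-0.08,-1.2) -- (0.08,1.2) node[above] {$(a,b)$};
  \draw[thick] (-1.8,0.12) -- (0.35,0.235);
  \node at (-1.1,-0.2) {$(a',b')$};
  \node at (-0.5,-1.65) {$a'>a$};
\end{scope}
\end{tikzpicture}
\caption{Left: one stabber for each cell of a grid with four columns and
three rows; the dots are the targets. Right: a steep stabber and its left
neighbor, with the strip $|y|\le 10$ shaded. Not to scale.}
\label{fig:grid}
\end{figure}

Given an instance of GT, put the center of the cell in column $i$ and row $j$
at $(200i,200j)$. The cell gets one {\em target} point and, for each label
$(a,b)$ in its list, one {\em stabber}, which is a segment with the target in
its interior. In coordinates with the origin at the center of the cell, they
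are as follows.
\[
\begin{array}{l|c|ll}
 & \text{target} & \multicolumn{2}{c}{\text{stabber for }(a,b)}\\ \hline
i+j\text{ even (``flat'')} & (-100,0) & y=b\,(1+x/100), & |x-a|\le 199.5\\
i+j\text{ odd (``steep'')} & (0,-100) & x=a\,(1+y/100), & |y-b|\le 199.5
\end{array}
\]

\begin{lemma}
\label{le:cross}
The stabbers of a monotone labeling are pairwise disjoint. Among the stabbers
of any other labeling, two cross.
\end{lemma}

\begin{proof}
Relative to its center, a flat stabber lies in the box $|x|<210$, $|y|<10$,
and a steep one lies in $|x|<10$, $|y|<210$. So two stabbers can only meet if
their cells are neighbors, or if both are flat and in the same row, or if
both are steep and in the same column. By symmetry, it suffices to consider
two cells in the same row.

For neighbors, put the origin at the center of the steep cell. Let $(a,b)$ be
the steep label and $(a',b')$ the flat one. The steep stabber traverses the
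strip $|y|\le 10$, and satisfies $|x-a|\le 0.3$ there. The flat stabber lies
inside this strip. If it comes from the left, it ends at $x=a'-\frac12$, so
the two cross if $a'>a$ and are disjoint otherwise. If it comes from the
right, it ends at $x=a'+\frac12$, so they cross if $a>a'$ and are disjoint
otherwise. Thus neighbors cross if they violate monotonicity, and are
disjoint if they do not.

Finally, in a monotone labeling the $x$-ranges of two flat stabbers in one
row have length $399$ and midpoints at least $400$ apart, so they are
disjoint.
\end{proof}

Let $Q$ consist of all targets and all ends of stabbers. Next we remove the
unwanted lines through targets.

\begin{lemma}
\label{le:position}
In polynomial time, the construction can be scaled and perturbed so that
every stabber keeps its target in its interior, Lemma~\ref{le:cross} remains
valid, and the following hold.
\begin{enumerate}
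\item[(i)] The points of $Q$ are distinct, their coordinates are polynomially
bounded integers, and no stabber is vertical.
\item[(ii)] Every collinear triple in $Q$ that includes a target consists of
the two ends of a stabber and the target of that stabber.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the stabbers $s_1,\dots,s_N$ and the targets $t_1,\dots,t_M$, where
$M\le N$. If $s_k$ is flat, with label $(a,b)$ and target $t_m$, then its
ends are $t_m+\lambda d_k$, where $d_k=(100,b)/200$ and
$\lambda=2a+200\pm399$. Steep stabbers are symmetric. Let $K=\gamma N^3$,
where the constant $\gamma$ is a sufficiently large multiple of $200$. Keep
the nonzero integers $\lambda$, and substitute
\[
t_m\ \longmapsto\ K^2t_m+K\,(m,m^2),
\qquad
d_k\ \longmapsto\ K^2d_k+(1,-k).
\]
All coordinates become polynomially bounded integers, no $d_k$ is vertical,
and targets stay in the interior of their stabbers.

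Apart from the scaling by $K^2$, each point moves by $O(1/\gamma)$. Both
crossing and disjointness survive sufficiently small moves. One tolerance
serves for all instances, because up to translation only finitely many pairs
of stabbers at distance less than $1$ can occur. Hence Lemma~\ref{le:cross}
remains valid.

Now fix a new target $t_m$, and consider the vectors from it to the other
points of $Q$, dividing those that lead to targets by $K$. Modulo $K$, they
are
\[
\lambda\,(1,-k)\ \text{ for an end of $s_k$},
\qquad
(\ell-m)\,(1,\ell+m)\ \text{ for a target $t_\ell$}.
\]
Each has the form $\mu\,(1,\sigma)$ with $\mu\ne0$ and
$|\mu|,|\sigma|=O(N)$, and only the two ends of one stabber share a value of
$\sigma$. The determinant of any other two of the vectors is congruent to
$\mu\mu'(\sigma'-\sigma)$, a nonzero integer of absolute value less than $K$,
so it is nonzero. Thus the points of $Q$ are distinct, and two points
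collinear with $t_m$ must be the ends of one stabber. The target of that
stabber lies on the same line. It must be $t_m$, as we have just seen that
$t_m$ is not collinear with an end and another target.
\end{proof}

We can now prove Fekete's theorem.

\begin{theorem}
\label{th:main}
Given a set $P$ of $n$ rational points in the plane and a rational $c>0$, it
is NP-complete to decide whether $P$ has a triangulation in which every edge
has length at least $c$.
\end{theorem}

\begin{proof}
A triangulation is a certificate, so the problem is in NP. For hardness, take
an instance of GT and the set $Q$ from Lemma~\ref{le:position}. Let $D$ be
the largest difference of $x$-coordinates in $Q$, and let
$0<\varepsilon\le 1/(5D)$, say $\varepsilon=1/(5D)$. Obtain $P$ from $Q$ by
replacing each target $t$ by the {\em twins} $t^\pm=t\pm(0,\varepsilon)$, and
set $c=1/2$. Twins are at distance $2\varepsilon<c$, and any other two points
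are at distance at least $1-2\varepsilon>c$. So the edges shorter than $c$
are exactly the twin edges $t^-t^+$.

We claim that {\em the edges crossing $t^-t^+$ are exactly the stabbers
of~$t$}. A non-collinear triple in $Q$ has an orientation determinant of
absolute value at least $1$. Moving its points vertically by at most
$\varepsilon$ changes this determinant by at most $4D\varepsilon<1$, so the
triple keeps its orientation. By (ii), a stabber of $t$ therefore contains no
point of $P$ other than its ends and possibly $t^\pm$. As it passes through
$t$ and is not vertical, it is an edge and crosses $t^-t^+$. Conversely,
suppose that an edge $pq$ crosses $t^-t^+$. Then $pq$ is not vertical and
$p,q\ne t^\pm$, so $p$, $q$, and $t$ stem from three distinct points of $Q$.
The triples $(p,q,t^-)$ and $(p,q,t^+)$ have opposite orientations, so these
three points of $Q$ are collinear. By (ii), $pq$ is a stabber of $t$. This
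proves the claim.

If there is a monotone labeling, its stabbers are disjoint by
Lemma~\ref{le:cross}, and we extend them to a triangulation. Every twin edge
crosses one of them, so this triangulation has no edge shorter than $c$.

Conversely, consider a triangulation with no edge shorter than $c$. It omits
every twin edge, so by maximality and the claim it contains a stabber of
every target. Choose one for each target. No two of them cross, so by
Lemma~\ref{le:cross} they form a monotone labeling. The theorem now follows
from Lemma~\ref{le:grid}.
\end{proof}

As in~\cite{f}, moving the twins closer together rules out approximation.

\begin{corollary}
\label{co:inapprox}
Unless P=NP, there is no polynomial $p$ for which a MaxMin length
triangulation can be approximated within a factor of $p(n)$ in polynomial
time.
\end{corollary}

\begin{proof}
The number $n$ does not depend on $\varepsilon$, so we may take
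$\varepsilon=1/(5D\lceil p(n)\rceil)$. If a monotone labeling exists, a
$p(n)$-approximation has a shortest edge of length at least
$1/(2p(n))>2\varepsilon$. If none exists, every triangulation has an edge of
length $2\varepsilon$.
\end{proof}

\section{Conclusions}
The hardness of MaxMin length triangulation can be derived directly from the
table of a {\sc 3SAT} formula. Planarity is not needed because a single
segment carries two numbers, one in its lengthwise shift and one in its tilt,
which lets rows and columns pass through each other. Scaling by
$1/\varepsilon$ turns all coordinates into polynomially bounded integers, so
Theorem~\ref{th:main} and Corollary~\ref{co:inapprox} hold even when the
input is written in unary.

\end{document}
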